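# Limits on completing natural inflation with confining forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the axion field range that $N$ confining gauge groups can generate from decay constants of size $f$. For an asymptotically free supersymmetric hidden sector of rank $r$, the largest effective decay constant is $2\cdot4^{r-1}f$, up to a factor at most $\sqrt{1+(r-1)/16}$. The 2-flation reaches only about $341f$ in rank 12. At the unified coupling of a rank 16 heterotic model, at most two groups condense near the GUT scale, and only one does so in $E_8\times E_8$. In the latter case the condensates cannot support slow roll near the GUT scale, whatever the number of axions and their anomaly coefficients.

## I. Introduction

It is still not known whether natural inflation [1] has a controlled completion in string theory. The difficulty is that its cosine potential needs a decay constant above the reduced Planck mass $M_P$.

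Kim, Nilles and Peloso (KNP) obtained a large effective decay constant from two axions and two confining forces with nearly parallel anomaly coefficients [2]. The N-flation instead adds the ranges of many axions in quadrature [3]. Choi, Kim and Kyae pointed out that each cosine costs a gauge group, and that a rank 16 heterotic model has only rank 12 to spare after the Standard Model (SM) [4]. Taking the groups to be SU(4), they found $N\le3$ and argued that the 2-flation is the most plausible completion. Their argument leaves the anomaly coefficients unrestricted, so it does not bound the field range.

Choi, Kim and Yun showed that a chain of $N$ axions gives an exponential enhancement, and noted the upper bound $N^{N/2}n_{\max}^{N-1}$ for coefficients at most $n_{\max}$ [5]. This chain is the precursor of the clockwork [6]. Perturbativity and unitarity limits on such models were given in Ref. [7], and the diameter of the axion domain was studied in Ref. [8]. Other constraints rely on the weak gravity conjecture [9]. Heterotic realizations have been sought with gaugino condensates [10], and with threshold corrections or world-sheet instantons [11,12]. The restricted form of heterotic axion couplings was analyzed in Ref. [13].

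Here we turn the counting of Ref. [4] into bounds on the field range, without using any quantum gravity conjecture. The size of a gauge group limits its anomaly coefficients, and a sharp inequality for integer matrices then limits the alignment. Its consequences depend on the gauge coupling. If only asymptotic freedom is required, the 2-flation is far from optimal. At the unified coupling, $N\ge3$ is excluded in rank 16, and the 2-flation is excluded as well in $E_8\times E_8$.

We work in four-dimensional $\mathcal N=1$ effective theories with the non-axionic moduli fixed and a constant axion kinetic matrix. Statements that a bound is attained refer to this class of theories, not to explicit string vacua.

In Sec. II, we derive the bounds for given gauge groups. In Sec. III, we optimize over the groups and apply the result to the heterotic string. Sec. IV summarizes what remains open.

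## II. The N-flation

Let the hidden sector consist of simple groups $G_1,\dots,G_N$, unbroken below a cutoff $M$. Let $h_a$ be the dual Coxeter number of $G_a$, and $S_a=8\pi^2/g_a^2(M)$ its inverse holomorphic coupling.

The Peccei–Quinn (PQ) symmetry is a product of U(1) factors. It is broken by hidden-sector singlets $X_I$, each with charge $\pm1$ under one factor and neutral under the others. The axions $\theta_j$ have period $2\pi$, and $f^2$ denotes the largest eigenvalue of their kinetic matrix. Kinetic mixing is allowed.

All hidden matter becomes massive. Gaugino condensation, together with a small supersymmetry breaking, gives

$$
V=\sum_{a=1}^N A_a(1-\cos x_a),\qquad x_a=\frac{n_a\cdot\theta+\vartheta_a}{h_a},\qquad A_a>0. \tag{1}
$$

The integer vectors $n_a$ are the anomaly coefficients, which we take to be linearly independent. The factor $1/h_a$ refers to a fixed branch of the condensate. Omitting it only shortens the ranges below.

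Let $F_a$ be the length of the shortest displacement that changes $x_a$ by one radian and leaves the other $x_b$ fixed. This is the effective decay constant when $A_a$ is the smallest amplitude by a large factor. For two axions with equal decay constants and no branch factors, $(F_1^2+F_2^2)^{1/2}$ is the inflaton decay constant of Ref. [4].

More generally, let $F$ be the smallest length that suffices to produce any change with all $|\delta x_a|\le1$. Then $\pi F$ is the radius of the axion domain, and

$$
F_a\le F\le\sum_bF_b . \tag{2}
$$

### A. One confining force

Let $\mathcal M_R(X)$ be the mass matrix of the matter in a representation $R$ of $G_a$. Holomorphic scale matching is exact [14] and gives the condensation scale

$$
\Lambda_a^{3h_a}=M^{3h_a}e^{-S_a+i\vartheta_a}D_a(X),\qquad D_a=\prod_R\det(\mathcal M_R/M)^{t_R}. \tag{3}
$$

Here $t_R=2T(R)$ for a complex pair and $t_R=T(R)$ for a real representation, with $T=\frac12$ for the fundamental of SU($n$). For a pseudoreal representation the factor is ${\rm Pf}(\mathcal M_R/M)^{2T(R)}$.

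The PQ charge of $D_a$ is $n_a$. Every monomial of $D_a$ therefore has degree at least $\|n_a\|_1=\sum_j|n_{aj}|$.

Suppose that the mass matrices are holomorphic, and that no mass exceeds $M$, as long as all $|X_I|\le X_0$. For couplings of order one, $X_0\sim M$. Let the vacuum values obey $|\langle X_I\rangle|\le e^{-w}X_0$ with $w>0$.

The function $z\mapsto D_a(ze^w\langle X\rangle)$ is holomorphic and bounded by 1 on the unit disc. It vanishes at the origin to order at least $\|n_a\|_1$. Schwarz's lemma at $z=e^{-w}$ gives $|D_a|\le e^{-w\|n_a\|_1}$, and hence

$$
S_a+w\|n_a\|_1\le3h_a\ln\frac{M}{|\Lambda_a|}. \tag{4}
$$

This holds for any flavor structure and includes all higher-dimensional mass operators. A large anomaly coefficient always lowers the condensation scale.

There is also a restriction with no continuous parameters. If the masses are renormalizable, the degree of $D_a$ is at most the total index $\sum T(R)$ of the matter. Asymptotic freedom then requires

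$$
\|n_a\|_1\le3h_a-1. \tag{5}
$$

For $F_4,E_6,E_7,E_8$, every index $2T(R)$ is a multiple of $6,6,12,60$, respectively [15]. Thus $n_a$ is divisible by $\nu_a=3,3,6,30$ in these cases. We set $\nu_a=1$ for all other groups.

Equations (4) and (5) both have the form $\|n_a\|_1\le m_a$. We define

$$
q_a=\max\{1,\ \lfloor m_a/\nu_a\rfloor-1\}, \tag{6}
$$

so that $n_a/\nu_a$ is an integer vector with $\|n_a/\nu_a\|_1\le q_a+1$.

### B. Many confining forces

Choose $N$ axions on which the $n_a$ remain independent, and hold any others fixed. Fix $a$, and let $B$ be the $(N-1)\times N$ integer matrix with rows $n_b/\nu_b$, $b\ne a$. Let $y$ be the primitive integer vector spanning its kernel.

The displacement $\delta\theta=h_ay/(n_a\cdot y)$ changes $x_a$ by one and fixes the other phases. Since $n_a\cdot y$ is a nonzero multiple of $\nu_a$, we have $F_a\le fh_a|y|/\nu_a$. We now show that

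$$
|y|^2\le P^2\Big(1+\sum_{b\ne a}q_b^{-2}\Big),\qquad P=\prod_{b\ne a}q_b. \tag{7}
$$

*Reduction to a positive kernel vector.* The right side of Eq. (7) increases when a row is added. We may therefore discard the columns on which $y$ vanishes and keep a maximal independent set of the restricted rows. If one column remains, $|y|=1$ and there is nothing to prove. Otherwise, change the signs of columns so that all $y_j>0$.

Let $Y$ be the vector of signed maximal minors of $B$. It is a nonzero integer multiple of $y$, so it suffices to bound $|Y|$.

*Reduction to two entries per row.* Each row annihilates $y$, so it has entries of both signs. Let $R_+$ be the sum of its positive entries and $-R_-$ the sum of its negative entries. Integrality gives

$$
R_\pm\ge1,\qquad R_++R_-\le q_b+1 .
$$

The row is a convex combination of the vectors $R_+e_i-R_-e_k$, where $B_{bi}>0>B_{bk}$, with weights $|B_{bi}B_{bk}|/(R_+R_-)$. The pair $(R_+,R_-)$ is in turn a convex combination of $(q_b,1)$, $(1,q_b)$ and $(1,1)$.

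Since $Y$ is linear in each row, $|Y|$ is convex in each row. It is enough to treat matrices whose rows are $\alpha_be_i-\beta_be_k$, with $i\ne k$ and $(\alpha_b,\beta_b)$ one of these three pairs.

*The graph of the matrix.* Regard each column as a vertex, and each row as an edge with weights $\alpha_b$ and $\beta_b$ at its two ends. If $Y\ne0$, the rows are independent, so no connected component has more edges than vertices. There is one edge fewer than vertices in total. Hence exactly one component is a tree $\mathcal T$, and each other component contains one cycle.

The vector $Y$ is supported on $\mathcal T$. It equals the minor vector $Y^{\mathcal T}$ of the tree times the determinants of the other components.

For a component with a cycle, expand the determinant along the leaves. Each removed edge gives a factor of size at most $q_b$. The remaining cycle gives the difference of two positive products of end weights. The determinant is therefore at most the product of the $q_b$ in that component, in absolute value.

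For the tree, $|Y^{\mathcal T}_j|$ is the product over all edges of the weight at the end farther from $j$. It is at most $P_{\mathcal T}=\prod_{b\in\mathcal T}q_b$. Let $j_0$ be a vertex at which it is largest. Assign to each $j\ne j_0$ the first edge $b(j)$ on the path from $j$ to $j_0$. This is a bijection onto the edges of $\mathcal T$.

The vertices $j$ and $j_0$ lie on opposite sides of $b(j)$, so their two products use opposite end weights of that edge. One of those weights is 1. The smaller product therefore obeys $|Y_j^{\mathcal T}|\le P_{\mathcal T}/q_{b(j)}$. Summing the squares proves Eq. (7).

We conclude that *for any number of axions and any anomaly coefficients with $\|n_b\|_1\le m_b$,*

$$
\boxed{\;F_a\le f\,\frac{h_a}{\nu_a}\,\prod_{b\ne a}q_b\;\Big(1+\sum_{b\ne a}q_b^{-2}\Big)^{1/2}.\;} \tag{8}
$$

For equal $q_b$, Freitas, Friedland and Porta proved the corresponding sharp bound $q^{N-1}$ on ratios of components of $y$ [16]. Equation (7) gives the Euclidean length, which is what the kinetic term measures, for unequal rows. The separation of each row into positive and negative parts is also used in Schinzel's determinant inequality [17].

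To see how well Eq. (8) is attained, take equal decay constants and groups with $\nu_b=1$, where $m_b\ge2$ for $b<N$ and $m_N\ge1$. These groups have a vector-like matter multiplet of total index one. Giving it a mass $X_j$ adds one unit to $n_{bj}$. We can thus build the chain of Ref. [5],

$$
n_b=q_be_b+e_{b+1}\quad(b<N),\qquad n_N=e_1, \tag{9}
$$

for which Eq. (4) is an equality when all $|\langle X_j\rangle|=Me^{-w}$. It gives

$$
F_N=fh_N\big(1+q_1^2+q_1^2q_2^2+\dots+P^2\big)^{1/2}\ge fh_NP. \tag{10}
$$

The chain saturates Eq. (8) for $N=2$. For larger $N$, it misses by at most the last factor in Eq. (8).

That factor cannot be removed. For pairwise coprime $q_b$, the star $n_b=q_be_b+e_N$ has the primitive kernel vector

$$
y=(-P/q_1,\dots,-P/q_{N-1},P),
$$

which saturates Eq. (7). There is an integer $n_N$ with $n_N\cdot y=1$, so Eq. (8) is saturated whenever $m_N$ admits such a row.

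### C. Slow roll

A bound on $F$ constrains inflation even when the amplitudes $A_a$ have no hierarchy. At a point with $V>0$, let $\epsilon=M_P^2|\nabla V|^2/2V^2$. Let $\eta_-$ be minus the lowest eigenvalue of $M_P^2\nabla\nabla V/V$, or zero if that eigenvalue is positive.

Take $x_a\in[-\pi,\pi]$ and write $s_a=\sin(x_a/2)$ and $c_a=\cos(x_a/2)\in[0,1]$. There is a displacement $u$ with $\delta x_a=s_a$ and $|u|\le F$. Along it,

$$
\partial_uV-\partial_u^2V=\sum_aA_as_a^2\,(1+2c_a-2c_a^2)\ge\sum_aA_as_a^2=\frac V2 . \tag{11}
$$

It follows that *at every point with $V>0$,*

$$
\frac{F}{M_P}\sqrt{2\epsilon}+\frac{F^2}{M_P^2}\,\eta_-\ge\frac12 . \tag{12}
$$

Equality holds at the top of a single cosine. The inequality resembles the refined de Sitter conjecture [18], but here it follows from Eq. (1). For example, $\epsilon\le0.01$ and $\eta_-\le0.02$ require $F>2.5M_P$.

## III. Number and sizes of the confining groups

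The group data that we need are collected below. The last row is the central charge at level one.

| | SU($n$) | SO($n$), $n\ge5$ | Sp($n$) | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| rank | $n-1$ | $\lfloor n/2\rfloor$ | $n$ | 2 | 4 | 6 | 7 | 8 |
| $h$ | $n$ | $n-2$ | $n+1$ | 4 | 9 | 12 | 18 | 30 |
| $c$ | $n-1$ | $n/2$ | $\frac{n(2n+1)}{n+2}$ | $\frac{14}5$ | $\frac{26}5$ | 6 | 7 | 8 |

### A. Asymptotically free sectors

Let the hidden sector have total rank at most $r$ and satisfy Eq. (5). For an upper bound we may ignore the divisibility by $\nu_a$ and use $q_a=3h_a-2\ge4$.

For SU(2), $h=2$ and $q=4$. Every other group of rank $\rho$ has $h\le4^{\rho-1}$, and hence $q<4^\rho$. Since $N\le r$, Eq. (8) gives the upper bound below. The chain (9) with $r$ copies of SU(2) gives the lower bound. *The largest possible effective decay constant satisfies*

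$$
2\sqrt{\frac{16^r-1}{15}}\;\le\;\max\frac{F_a}{f}\;\le\;2\cdot4^{r-1}\sqrt{1+\frac{r-1}{16}} . \tag{13}
$$

For $r=12$, the maximum lies between $8.6\times10^6$ and $1.1\times10^7$. The enhancement by 100 considered in Ref. [4] is already reached in rank 4.

For $N=2$ we can find the maximum exactly. With $\hat h_a=h_a/\nu_a$, Eq. (8) reads

$$
F_2\le f\,\hat h_2\big[(3\hat h_1-2)^2+1\big]^{1/2}.
$$

All groups except SU(2) and $G_2$ have $\hat h\le2\rho-1$. If neither of those two occurs, rank 12 gives $\hat h_1+\hat h_2\le22$, and the bound is largest at $\hat h_1=\hat h_2=11$. If one occurs, one $\hat h$ is at most 4 and the other at most 21, so $F_2\le3\cdot4\cdot21f=252f$. Therefore

$$
\max_{N=2,\ r=12}F_a=11\sqrt{962}\,f\simeq341f . \tag{14}
$$

The chain with SO(13)$\times$SO(13) attains this value. A rank of 12 thus allows over $10^4$ times more alignment than the 2-flation can use.

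### B. The unified coupling

A perturbative heterotic gauge group at level $k$ has central charge $c=k\dim G/(k+h)$. This increases with $k$ and is at least the rank. The central charges of commuting factors add. Their sum is at most 22 in general, at most 16 inside SO(32), and at most 8 inside each $E_8$ [19]. The SM uses at least 4.

At tree level $S_a=k_aS$, where $S=2\pi/\alpha$ is set by the dilaton. We assume that threshold corrections do not make the hidden couplings stronger than this:

$$
S_a\ge k_aS. \tag{15}
$$

Our numerical benchmark is $\alpha=1/25$, so that $S\simeq157$, with $M=0.2M_P\simeq5\times10^{17}$ GeV.

Suppose that $N$ groups condense at $|\Lambda_a|\ge Me^{-L}$. Equation (4) gives

$$
h_a\ge\frac{S}{3L},\qquad m_a=\frac{3h_aL-S}{w}. \tag{16}
$$

If $L<S/18$, every such group has $h_a\ge7$. The table then shows that $c\ge9/2$ for each of them. For the benchmark, this applies to all condensates above $10^{14}$ GeV.

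The hidden sector has at most 12 units of central charge in a rank 16 model, and at most 18 in general. In $E_8\times E_8$, each simple factor projects nontrivially into at least one $E_8$. If the SM lies in the first $E_8$, the 4 units left there admit no factor with $h\ge7$. The second $E_8$ admits at most one. Hence, *at any level and for $L<S/18$,*

$$
N\le\begin{cases}1,& E_8\times E_8\ \text{with the SM in one }E_8,\\ 2,&\text{any subgroup of } E_8\times E_8\text{ or SO(32)},\\ 4,&\text{any perturbative heterotic vacuum}.\end{cases} \tag{17}
$$

For $L<S/36$, we have $h_a\ge13$ and $c\ge7$. The last two limits then become 1 and 2.

Equation (17) replaces the choice of SU(4) in Ref. [4] by a consequence of the running. An SU(4) factor would condense below $10^{12}$ GeV for our benchmark.

At the field theory level, the value $N=2$ is attained within 12 units of central charge. For $L=6$ and $w=2$, the chain with SO(13)$\times$SO(11) has $q_1=19$ and $F_2\simeq171f$. So far, this supports the preference of Ref. [4] for the 2-flation.

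### C. The model-independent axion

The heterotic string also contains an axion $\theta_0$ that couples to every gauge group. It enters as $x_a=(k_a\theta_0+\cdots)/h_a$, and its decay constant is [20]

$$
f_0=\frac{M_P}{\sqrt2\,S}. \tag{18}
$$

We assume that the condensates are the only source of its potential. Absorption of some axion combinations by U(1) gauge fields only shortens the distances used below.

**The $E_8\times E_8$ string.** Let the SM lie in one $E_8$. We now drop the lower limit on $\Lambda_a$, the independence of the $n_a$, and the assumptions on the PQ charges of the scalars. The dots in $x_a$ may be any function of the other axions, including Kähler axions.

Write $V=V_c+U$, where $V_c$ is the sum in Eq. (1) and $U\ge0$ is any potential independent of $\theta_0$. We retain Eq. (15) and the condition that matter masses do not exceed $M$. Since $A_a$ is $|\Lambda_a|^3$ times a supersymmetry-breaking scale, we also take $A_a\le M|\Lambda_a|^3$.

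As shown above, at most one group has $h\ge7$. Call it $G_1$. It has $h_1\le30$. There are at most 12 other groups, and each has $z_b=k_b/h_b\ge1/6$. By Eq. (3), their amplitudes obey $A_b\le M^4e^{-Sz_b}$.

For $S\ge12$ and $p=0,1,2$, the function $z^pe^{-Sz}$ decreases on $z\ge1/6$. Thus

$$
\sum_{b\ne1}A_bz_b^p\le6^{-p}E,\qquad E=12M^4e^{-S/6}. \tag{19}
$$

Now displace only $\theta_0$, by $\delta\theta_0=s_1h_1/k_1$. We have $|\delta\theta_0|\le30$, so the length of this displacement $u$ is at most $F_0=30f_0$. The potential $U$ does not change.

By Eq. (11), the first condensate contributes at least half its energy to $\partial_uV-\partial_u^2V$. That energy is at least $V_c-2E$. By Eq. (19), the other condensates change the result by at most $(30/6+30^2/6^2)E=30E$. We obtain

$$
\boxed{\;\frac{F_0}{M_P}\sqrt{2\epsilon}+\frac{F_0^2}{M_P^2}\,\eta_-\ge\frac{V_c-62E}{2V},\qquad F_0=\frac{30M_P}{\sqrt2\,S}.\;} \tag{20}
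$$

If there is no group with $h\ge7$, then $V_c\le2E$ and Eq. (20) holds trivially.

For the benchmark, $F_0\simeq0.135M_P$ and $E\simeq8.2\times10^{-14}M_P^4$. Suppose that the condensates supply the energy, $V=V_c$, and that $V\ge3\times10^{-11}M_P^4$. In single-field slow roll, this energy corresponds to a tensor-to-scalar ratio of about $10^{-3}$. The right side of Eq. (20) then exceeds $0.4$. Therefore, *at every such point,*

$$
\epsilon>1\qquad\text{or}\qquad\eta_->10. \tag{21}
$$

No number of axions and no choice of anomaly coefficients avoids this. Only one condensate is large enough to matter, and $\theta_0$ relaxes it over a sub-Planckian distance.

**The SO(32) string.** Return to Eq. (1), with all $|\Lambda_a|\ge Me^{-L}$ and $L<S/18$. If $N=1$, displacing $\theta_0$ gives $F\le30f_0$.

If $N=2$, each group has $c\le12-\frac92=\frac{15}2$. A group with $h\ge7$ at level two or higher has $c\ge\frac{16}9\cdot\frac92=8$, so both levels are one. The groups $F_4$, $E_6$ and $E_7$ have no level-one embedding in SO(32), since they have no real representation with $T=1$. The remaining groups satisfy $h\le2c-2$. Hence $h_1+h_2\le20$.

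As in the KNP model, let the two groups differ in their coupling to some PQ phase, so that $\Delta=n_{1j}-n_{2j}\ne0$. A change $\delta x_a=\sigma_a$ with $|\sigma_a|\le1$ is produced by

$$
\delta\theta_j=\frac{h_1\sigma_1-h_2\sigma_2}{\Delta},\qquad \delta\theta_0=\frac{n_{1j}h_2\sigma_2-n_{2j}h_1\sigma_1}{\Delta}. \tag{22}
$$

One group has $h\le10$. By Eq. (16), its coefficient has size at most $m=\lfloor(30L-S)/w\rfloor$. Both coefficients then have size at most $m+|\Delta|\le(m+1)|\Delta|$. The triangle inequality gives

$$
F\le20\,\big[f+(m+1)f_0\big]. \tag{23}
$$

Take the PQ symmetry to be broken near the GUT scale, with $f\le0.012M_P$ and $w\ge3.5$. For the benchmark, Eq. (23) gives $F<0.9M_P$ for $L\le6$ and $F<2.5M_P$ for $L\le8$. By Eq. (12), neither case permits $\epsilon\le0.01$ and $\eta_-\le0.02$ together.

## IV. Conclusion

The size of the hidden gauge group limits the field range as well as the number of cosines. Equations (4) and (8) give this limit for every $N$, and the chain model attains it for the groups with $\nu=1$, up to an explicit square-root factor. Equation (12) converts it into a condition on slow roll.

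For asymptotically free sectors, the maximal enhancement grows as $4^r$, and many SU(2) factors do far better than any two groups. At the unified coupling, small groups condense at too low a scale. A rank 16 model then has at most two relevant condensates. In $E_8\times E_8$ with the SM in one factor it has at most one, and condensate-driven slow roll near the GUT scale is excluded.

A heterotic completion must therefore relax one of our assumptions. Large thresholds could do so, but a second condensate above $Me^{-L}$ in $E_8\times E_8$ requires a hidden coupling with $1/\alpha_{\rm hid}\le9L/\pi$. Other possibilities are a hidden group that is Higgsed below the cutoff, inflation at a much lower scale, or a potential from world-sheet instantons with the dilaton multiplet fixed separately, as in Ref. [12]. Vacua with central charge above 16 remain open as well, subject to Eq. (17).
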